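\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Prime group graded rings]{A short proof of the primeness criterion for \\ nearly epsilon-strongly graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner extended Passman's characterization of prime strongly group graded rings to nearly epsilon-strongly graded rings. We give a short proof of their theorem, and thereby of Passman's. The only non-trivial result used without proof is Schur's theorem on groups whose center has finite index. We also determine which of the equivalences in the theorem remain valid for all non-degenerate gradings.
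\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:Intro}

Let $G$ be a group with neutral element $e$, and let $S=\bigoplus_{x\in G}S_x$ be a nonzero associative $G$-graded ring, possibly without an identity. The ring $S$ is \emph{prime} if any two nonzero ideals have a nonzero product. The grading is \emph{non-degenerate} if $sS_{x^{-1}}\ne\{0\}$ and $S_{x^{-1}}s\ne\{0\}$ whenever $0\ne s\in S_x$. It is \emph{nearly epsilon-strong} \cite{NO} if each $s\in S_x$ satisfies $\epsilon s=s=s\epsilon'$ for some $\epsilon\in S_xS_{x^{-1}}$ and $\epsilon'\in S_{x^{-1}}S_x$. Evidently, the second property implies the first.

Connell \cite{Connell} determined the prime group rings. Passman went on to settle the question of primeness for unital strongly graded rings \cite[Thm.~1.3]{Passman84} and for cancellatively graded rings \cite{PassmanCanc}. L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner \cite{LLOW} carried the criterion over to nearly epsilon-strong gradings, which include the canonical gradings on Leavitt path algebras and on unital partial crossed products.

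To state their result, we write $S_X:=\bigoplus_{x\in X}S_x$ for $X\subseteq G$, and $U^x:=S_{x^{-1}}US_x$ for $U\subseteq S$ and $x\in G$. Given subgroups $N\lhd H\subseteq G$, the set $U$ is \emph{$H$-invariant} if $U^h\subseteq U$ for all $h\in H$, and \emph{$H/N$-invariant} if $S_{h^{-1}N}US_{hN}\subseteq U$ for all $h\in H$. By a \emph{datum} we mean a quintuple $(H,N,I,\tilde A,\tilde B)$ in which
\begin{enumerate}[{\rm (i)}]
\item $N\lhd H$ are subgroups of $G$,
\item $I$ is an $H$-invariant ideal of $S_e$ with $I^xI=\{0\}$ for all $x\in G\setminus H$, and
\item $\tilde A,\tilde B$ are nonzero ideals of $S_N$ contained in $IS_N$.
\end{enumerate}

\begin{thm}[{\cite[Thm.~1.3]{LLOW}}]\label{thm:main}
Consider the following conditions on $S$:
\begin{enumerate}[{\rm (a)}]
\item $S$ is not prime.
\item Some datum satisfies $\tilde AS_H\tilde B=\{0\}$.
\item Some datum with $N$ finite satisfies $\tilde AS_H\tilde B=\{0\}$.
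\item Some datum with $N$ finite and $\tilde A,\tilde B$ both $H$-invariant satisfies $\tilde AS_H\tilde B=\{0\}$.
\item Some datum with $N$ finite and $\tilde A,\tilde B$ both $H/N$-invariant satisfies $\tilde A\tilde B=\{0\}$.
\end{enumerate}
Then:
\begin{enumerate}[{\rm (1)}]
\item For a non-degenerate grading, {\rm (e)}$\Rightarrow${\rm (d)}$\Rightarrow${\rm (c)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (a)}.
\item For a nearly epsilon-strong grading, all five conditions are equivalent.
\end{enumerate}
\end{thm}

The difficulty lies in (a)$\Rightarrow$(e). Its proof in \cite[Secs.~3, 6--8]{LLOW} is modelled on \cite{Passman84}. It develops a calculus for the ideals $I^x$, separates cases according to whether $S_e$ is $G$-semiprime, and controls nilpotent ideals invariant under subgroups of finite index. It then combines a replacement argument for unions of cosets, a second such argument for subgroups of finite index, and a long analysis of minimal ``forms''. Shorter arguments are known under additional hypotheses: for ordered groups \cite{LLOW2}, and for non-degenerate gradings by torsion-free groups when $S_e$ is a domain \cite[Thm.~4.4]{Oinert}. We know of no earlier short proof of the general case.

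This article provides one. We work with elements rather than with ideals of $S_e$, and we replace the machinery above by two short lemmas. Each is proved by attaching a finite set of bounded size to the nonzero elements of degree $e$, and choosing an element for which that set is as large as possible. The \emph{transversal lemma} (Lemma~\ref{lem:transversal}) obtains the required subgroup in one step, as the stabilizer of a finite family of finite sets. The \emph{exchange lemma} (Lemma~\ref{lem:exchange}) gives an identity which holds in all degrees at once, so that there is no need to pass to a centralizer of finite index and back. Nilpotent ideals of $S_e$ play no role.

The overall strategy is still the $\Delta$-method, and several ideas are borrowed. Minimizing the number of cosets that meet a support, and subtracting two products so as to shorten a support, both come from Passman \cite[Sec.~3]{Passman84}. The descent to a finite subgroup in Section~\ref{Sec:Hard} is a one-sided version of \cite[Sec.~4]{Passman84}, in the manner of McCoy's argument for polynomials \cite{McCoy}. Lemma~\ref{lem:transversal} does the job of B.~H.~Neumann's lemma on coverings by cosets \cite{Neumann}. The bound on the number of smallest transversals in its proof is the classical branching argument of Erd\H{o}s and Lov\'asz \cite{EL} (see also \cite{Tuza}, and see \cite{KT} for invariant transversals). Section~\ref{Sec:Easy} is essentially as in \cite[Secs.~5, 9]{LLOW}. What we contribute are the two lemmas and the proof built on them.

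Non-degeneracy is all that we need until the last line of the proof. This allows us to address the suggestion in \cite[Rmk.~12.8]{LLOW} that assertion (2) might hold more generally:

\begin{thm}\label{thm:nondeg}
Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent for every non-degenerate grading. There is a non-degenerately $\Z$-graded ring for which they hold while {\rm (d)} and {\rm (e)} fail.
\end{thm}

The article is organized as follows. Section~\ref{Sec:Prel} fixes notation, and Section~\ref{Sec:Easy} proves assertion (1) of Theorem~\ref{thm:main}. The two lemmas are established in Section~\ref{Sec:Lemmas} and applied in Section~\ref{Sec:Hard}. Section~\ref{Sec:Proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{Sec:Nondeg}, on which nothing else depends, proves Theorem~\ref{thm:nondeg}.

\section{Preliminaries}\label{Sec:Prel}

\subsection{Groups}
For a subgroup $H$ of $G$, the elements of $G$ having finitely many $H$-conjugates form a subgroup $D_G(H)$. We put $\Delta(H):=H\cap D_G(H)$, a normal subgroup of $H$. Note that $\Delta(H)\subseteq D_G(H')$ for every subgroup $H'$ of $H$.

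We will use Schur's theorem \cite[10.1.4]{Robinson}: \emph{if the center of a group has finite index, then its commutator subgroup is finite}. It has the following standard consequence.

\begin{lem}\label{lem:schur}
If $X$ is a finite subset of $\Delta(H)$, then $H$ has normal subgroups $N\subseteq W$ such that $X\subseteq W$, $N$ is finite, and $W/N\cong\Z^r$ for some $r\geq 0$.
\end{lem}

\begin{proof}
Let $W$ be generated by the finitely many $H$-conjugates of elements of $X$. Each of these generators has a centralizer of finite index in $W$, so the center of $W$ has finite index and $[W,W]$ is finite. Let $N$ be the preimage in $W$ of the torsion subgroup of the finitely generated abelian group $W/[W,W]$. It is finite and characteristic in $W$, and $W/N\cong\Z^r$.
\end{proof}

\subsection{Group graded rings}
\emph{From now on, the grading on $S$ is assumed to be non-degenerate.} We write $a_x$ for the component of degree $x$ of $a\in S$, and we put $\Supp(a):=\{x\in G\mid a_x\ne0\}$ and $\pi_X(a):=\sum_{x\in X}a_x$ for $X\subseteq G$. If $p\in S_g$ and $q\in S_h$, then the component of $paq$ of degree $gxh$ is $pa_xq$. Non-degeneracy thus gives the following principle, which we refer to as \emph{shifting}:
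\begin{equation}\label{eq:shift}
\text{if $x\in\Supp(a)$, then there are $p,q\in S_{x^{-1}}$ with $(pa)_e\ne0$ and $(aq)_e\ne0$.}
\end{equation}
Shifting twice shows that $S_HaS_H\ne\{0\}$ whenever $H$ is a subgroup and $0\ne a\in S_H$.

\begin{lem}\label{lem:elements}
The ring $S$ is not prime if and only if $aSb=\{0\}$ for some nonzero $a,b\in S$.
\end{lem}

\begin{proof}
If $aSb=\{0\}$ with $a,b\neq0$, then $SaS$ and $SbS$ are nonzero ideals with zero product. Conversely, given two such ideals, choose a nonzero element from each.
\end{proof}

We call $S$ \emph{graded prime} if $vSw\ne\{0\}$ for all nonzero homogeneous $v,w\in S$. The next notion is a variant of the Passman pairs of \cite[Sec.~6]{LLOW}.

\begin{defi}
An \emph{isolated pair} $(H,R)$ consists of a subgroup $H$ of $G$ and a nonzero graded ideal $R$ of $S_H$ such that $RS_gR=\{0\}$ for all $g\in G\setminus H$. We write $R_x:=R\cap S_x$.
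\end{defi}

Thus, if $t\in S_g$ and $rtr'\ne0$ for some $r,r'\in R$, then $g\in H$. This will be used repeatedly.

\begin{exa}\label{ex:pair}
The pair $(G,S)$ is isolated. Next, suppose that $0\ne u\in S_e$ and that $uSu\subseteq S_H$ for a subgroup $H$, so that $uS_gu=\{0\}$ for $g\notin H$. Let $R$ be the ideal of $S_H$ generated by $u$. Since $HgH\cap H=\emptyset$ for $g\notin H$, the pair $(H,R)$ is isolated. Moreover, $uSu=uS_Hu\subseteq R$.
\end{exa}

\section{The ``easy'' direction}\label{Sec:Easy}

\begin{prop}\label{prop:easy}
The implications {\rm (e)}$\Rightarrow${\rm (d)}$\Rightarrow${\rm (c)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (a)} hold.
\end{prop}

\begin{proof}
(e)$\Rightarrow$(d): An $H/N$-invariant set is $H$-invariant. For $h\in H$ we have $\tilde AS_h\tilde B\subseteq S_{hN}$ and $S_{h^{-1}N}\tilde AS_h\tilde B\subseteq\tilde A\tilde B=\{0\}$. Hence $\tilde AS_h\tilde B=\{0\}$ by \eqref{eq:shift}.

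(d)$\Rightarrow$(c)$\Rightarrow$(b): Each step only drops a requirement.

(b)$\Rightarrow$(a): Let $x\in G\setminus H$. Then $IS_xI\subseteq S_x$ and $S_{x^{-1}}IS_xI=I^xI=\{0\}$, so $IS_xI=\{0\}$. As $Nx\subseteq G\setminus H$, it follows that $\tilde AS_x\tilde B\subseteq IS_{Nx}IS_N=\{0\}$. Together with $\tilde AS_H\tilde B=\{0\}$ this gives $\tilde AS\tilde B=\{0\}$, and Lemma~\ref{lem:elements} applies.
\end{proof}

\section{The transversal lemma and the exchange lemma}\label{Sec:Lemmas}

In this section, $(H,R)$ is an isolated pair and $\Delta:=\Delta(H)$.

\begin{lem}[Transversal lemma]\label{lem:transversal}
Suppose that $v\in S$, that $0\ne w\in R_e$, and that $E,F$ are finite subsets of $G$ such that $gEg^{-1}$ meets $F$ whenever $wS_gv\ne\{0\}$. Then there are a nonzero $u\in R_e$ and a subgroup $H'$ of $H$ such that
\begin{enumerate}[{\rm (a)}]
\item $uSu\subseteq S_{H'}$, and
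\item $gEg^{-1}$ meets $D_G(H')$ whenever $uS_gv\ne\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a finite subset of $G$ a \emph{transversal} for a nonzero $u\in R_e$ if it meets $gEg^{-1}$ for every $g$ with $uS_gv\ne\{0\}$. By hypothesis, $w$ has a transversal. Let $k$ be the least size of a transversal for any nonzero element of $R_e$, and let $\mathcal T(u)$ be the set of transversals for $u$ of size $k$.

We first show that $|\mathcal T(u)|\le|E|^k$. A set $T$ with $|T|<k$ is not a transversal for $u$, so it is disjoint from $gEg^{-1}$ for some $g$ with $uS_gv\ne\{0\}$. Fix one such $g$ for each $T$. Every member of $\mathcal T(u)$ containing $T$ must then contain one of the $|E|$ elements of $gEg^{-1}$ as well. Starting from $T=\emptyset$, we therefore reach every member of $\mathcal T(u)$ in $k$ steps, with $|E|$ choices at each step.

We may thus choose $u$ with $|\mathcal T(u)|$ largest. Put $H':=\{h\in H\mid h^{-1}\mathcal T(u)h=\mathcal T(u)\}$.

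(a): Suppose that $utu\ne0$ with $t\in S_h$. Then $h\in H$, and there is $r\in S_{h^{-1}}$ such that $u':=rutu$ is a nonzero element of $R_e$. If $u'S_gv\ne\{0\}$, then both $uS_gv$ and $uS_{hg}v$ are nonzero. Hence, for $T\in\mathcal T(u)$, both $T$ and $h^{-1}Th$ meet $gEg^{-1}$. This shows that
\[
\mathcal T(u)\ \cup\ h^{-1}\mathcal T(u)h\ \subseteq\ \mathcal T(u').
\]
Since $|\mathcal T(u')|\le|\mathcal T(u)|$, the three sets coincide, and so $h\in H'$.

(b): The union of the members of the non-empty family $\mathcal T(u)$ is a transversal for $u$. It is finite and normalized by $H'$, and is therefore contained in $D_G(H')$.
\end{proof}

\begin{lem}[Exchange lemma]\label{lem:exchange}
Suppose that $A\subseteq R$ is a nonzero ideal of $S_H$. Then there are nonzero elements $c\in\pi_\Delta(A)$ and $w\in R_e$, and finitely many elements $a_1,\dots,a_n\in A$, such that every homogeneous $t\in S$ with $wtc\ne0$ satisfies
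\[
w\,t\,c=\pi_\Delta(a_i)\,t\,c_e\qquad\text{for some } i.
\]
\end{lem}

\begin{proof}
Put $C:=\sum_{h\in H}\pi_{h\Delta}(A)\subseteq R$. Since $\Delta\lhd H$, this is a nonzero ideal of $S_H$, and $\pi_\Delta(C)=\pi_\Delta(A)\subseteq C$. Choose a nonzero $c\in C$ whose support $X$ has the least possible size. After shifting, we may assume that $e\in X$. Then $\pi_\Delta(c)$ is a nonzero element of $C$, so $c=\pi_\Delta(c)\in\pi_\Delta(A)$. In particular, the set $X$ has only finitely many $H$-conjugates.

For $w\in R_e$, let $\mathcal X(w)$ be the set of those $H$-conjugates $X'$ of $X$ that have a \emph{witness}, meaning an element $c'\in C$ with $c'_e=w$ and $\Supp(c')\subseteq X'$. Choose a nonzero $w\in R_e$ with $|\mathcal X(w)|$ largest, and choose one witness for each member of $\mathcal X(w)$. These witnesses lie in $C\cap S_\Delta$, so they can be written as $\pi_\Delta(a_1),\dots,\pi_\Delta(a_n)$ with $a_i\in A$.

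Suppose that $t\in S_g$ and $wtc\ne0$. Then $g\in H$, and $wtc\in C$ is supported in $gX$. By minimality of $|X|$ its support is all of $gX$, so $wtc_e\ne0$. Take $r\in S_{g^{-1}}$ with $w':=wtc_er\ne0$. Multiplying witnesses on the right by $tc_er\in S_e$ shows that $\mathcal X(w)\subseteq\mathcal X(w')$, and equality holds by the choice of $w$. The element $wtcr$ witnesses that $gXg^{-1}\in\mathcal X(w')=\mathcal X(w)$. Hence some $\pi_\Delta(a_i)$ is supported in $gXg^{-1}$ and has component $w$ in degree $e$. Now $wtc-\pi_\Delta(a_i)tc_e$ belongs to $C$ and is supported in $gX\setminus\{g\}$, so it is zero.
\end{proof}

\section{The ``hard'' direction}\label{Sec:Hard}

We move a relation $aSb=\{0\}$ first towards $\Delta(H)$, and then into a finite normal subgroup of $H$.

\begin{prop}\label{prop:delta}
Suppose that $S$ is graded prime but not prime. Then there are an isolated pair $(H,R)$ and nonzero elements $c\in R\cap S_{\Delta(H)}$ and $b\in R$ such that $cSb=\{0\}$.
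\end{prop}

\begin{proof}
Consider all isolated pairs $(H,R)$ together with nonzero $a,b\in R$ satisfying $aSb=\{0\}$. Such choices exist, with $(H,R)=(G,S)$, by Lemma~\ref{lem:elements}. Fix one that minimizes the number $m$ of cosets of $\Delta:=\Delta(H)$ meeting $\Supp(b)$. Apply Lemma~\ref{lem:exchange} to the nonzero ideal $A:=\{r\in R\mid rSb=\{0\}\}$ of $S_H$, obtaining $c,w,a_1,\dots,a_n$. Then $0\ne c\in R\cap S_\Delta$, and we claim that $cSb=\{0\}$.

Assume instead that $csb\ne0$ for some homogeneous $s$, which necessarily lies in $S_H$. Let $v\in R_z$ be a nonzero homogeneous component of $csb$, and put
\[
Y:=\Supp(sb),\qquad E:=YY^{-1}\setminus\Delta,\qquad F:=\bigcup_{i=1}^n\Supp(a_i)^{-1}\Supp(a_i).
\]
The set $Y\subseteq H$ meets at most $m$ cosets of $\Delta$.

\underline{Step 1: $gEg^{-1}$ meets $F$ whenever $wS_gv\ne\{0\}$.}
Let $t\in S_g$ satisfy $wtv\ne0$. Then $g\in H$ and $gz\in\Supp(wtcsb)$. By Lemma~\ref{lem:exchange} and the equality $a_iSb=\{0\}$, for some $i$ we have
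\[
wtc\,sb=\pi_\Delta(a_i)\,tc_e\,sb=-\pi_{H\setminus\Delta}(a_i)\,tc_e\,sb.
\]
Consequently $gz=xgy=x'gy'$, where $y,y'\in Y$ and $x,x'\in\Supp(a_i)$ with $x\in\Delta$ and $x'\notin\Delta$. Thus
\[
g\,y'y^{-1}g^{-1}=(x')^{-1}x\in F\setminus\Delta.
\]
Since $g$ normalizes $\Delta$, we have $y'y^{-1}\in E$, as required.

\underline{Step 2: a choice with fewer than $m$ cosets.}
By Step 1, Lemma~\ref{lem:transversal} provides $u$ and $H'$. Put $D:=D_G(H')$, and recall that $\Delta\subseteq D$. Graded primeness yields $t\in S_g$ and $t'\in S_{g'}$, for some $g,g'\in G$, with $utvt'u\ne0$. Here $g\in H$, because $utv\neq0$. By Lemma~\ref{lem:transversal}(b), there are $y,y'\in Y$ with $gy'y^{-1}g^{-1}\in D\setminus\Delta$. In other words, $\Delta gy\ne\Delta gy'$ but $Dgy=Dgy'$. The set $g\Delta Y=\Delta gY$ is a union of at most $m$ cosets of $\Delta$, and is therefore covered by fewer than $m$ right cosets of $D$.

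The element
\[
b':=ut\,(csb)\,t'u\in uSu\subseteq S_{H'}
\]
is nonzero, since $utvt'u$ is one of its components. Its support lies in $H'\cap g\Delta Yg'$, and hence meets fewer than $m$ cosets of $H'\cap D=\Delta(H')$. Graded primeness, applied to a nonzero component of $a$, also gives homogeneous $p,q$ with $a':=upaqu\ne0$. Clearly $a'Sb'=\{0\}$. By Example~\ref{ex:pair}, there is an isolated pair $(H',R')$ with $a',b'\in uSu\subseteq R'$. This contradicts the minimality of $m$.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose that $S$ is not prime. Then there are an isolated pair $(H,R)$, a finite normal subgroup $N$ of $H$, and nonzero elements $a,b\in R\cap S_N$ such that $aSb=\{0\}$.
\end{prop}

\begin{proof}
If $vSw=\{0\}$ for some nonzero homogeneous $v,w$, then we shift them to nonzero elements $a=pv$ and $b=wq$ of $S_e$, and take $(H,R)=(G,S)$ and $N=\{e\}$.

Otherwise, Proposition~\ref{prop:delta} gives an isolated pair $(H,R)$ and a nonzero $c\in R\cap S_{\Delta(H)}$ for which the ideal $B:=\{r\in R\mid cSr=\{0\}\}$ of $S_H$ is nonzero. Apply Lemma~\ref{lem:schur} to $\Supp(c)$ to obtain $N\subseteq W$, and order the group $W/N\cong\Z^r$ lexicographically. Let $\gamma\in W/N$ be the largest coset meeting $\Supp(c)$, and put $c^+:=\pi_\gamma(c)\in R$. Choose a nonzero $d\in B$ whose support meets the least possible number of cosets of $N$. We claim that $c^+Sd=\{0\}$.

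As the pair is isolated, it suffices to show that $c^+sd=0$ for homogeneous $s\in S_H$ with $sd\ne0$. Since $\Supp(sd)$ is finite, it meets a coset $\beta\in H/N$ such that it meets no coset $\lambda\beta$ with $1<\lambda\in W/N$. From $csd=0$ we get
\[
0=\pi_{\gamma\beta}(c\,sd)=\sum_{\mu\in W/N,\ \mu\le\gamma}\pi_\mu(c)\,\pi_{\mu^{-1}\gamma\beta}(sd)=c^+\pi_\beta(sd).
\]
Hence the support of $c^+sd\in B$ meets fewer cosets of $N$ than that of $d$. So $c^+sd=0$, which proves the claim.

Let $\delta\in H/N$ be any coset meeting $\Supp(d)$. For $s\in S_h$ with $h\in H$ we have $c^+s\,\pi_\delta(d)=\pi_{\gamma h\delta}(c^+sd)=0$. Since $\pi_\delta(d)\in R$, it follows that $c^+S\pi_\delta(d)=\{0\}$. Finally, shift $c^+$ and $\pi_\delta(d)$ to nonzero elements $a=pc^+$ and $b=\pi_\delta(d)q$ of $R\cap S_N$.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
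Assertion (1) is Proposition~\ref{prop:easy}. For assertion (2), only (a)$\Rightarrow$(e) remains. Suppose that $S$ is not prime, and take $(H,R)$, $N$, $a$ and $b$ from Proposition~\ref{prop:finite}. Put
\[
I:=R_e,\qquad \tilde A:=S_HaS_H\cap S_N,\qquad \tilde B:=S_HbS_H\cap S_N.
\]
As $R$ is an ideal of $S_H$, the set $I$ is an $H$-invariant ideal of $S_e$. For $x\in G\setminus H$ we have $I^xI\subseteq S_{x^{-1}}RS_xR=\{0\}$.

The sets $\tilde A$ and $\tilde B$ are ideals of $S_N$, and they are $H/N$-invariant because $N\lhd H$. They are nonzero, since they contain $S_NaS_N$ and $S_NbS_N$ respectively. Moreover, $\tilde A\tilde B\subseteq S(aSb)S=\{0\}$.

It remains to see that $\tilde A,\tilde B\subseteq IS_N$. Both lie in $\bigoplus_{n\in N}R_n$. Since the grading is nearly epsilon-strong, each $r\in R_n$ satisfies $r\in rS_{n^{-1}}S_n\subseteq R_eS_n\subseteq IS_N$.
\end{proof}

\section{Non-degenerately graded rings}\label{Sec:Nondeg}

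The following lemma is a substitute for the last line of the preceding proof.

\begin{lem}\label{lem:prefix}
Suppose that $(H,R)$ is an isolated pair, that $N$ is a finite subgroup of $H$, and that $0\ne a\in R\cap S_N$. Then $S_N$ has a nonzero ideal contained in $SaS\cap R_eS_N$.
\end{lem}

\begin{proof}
Among all nonzero products $a'=at_1\cdots t_k$ with $k\ge0$, $t_j\in S_{n_j}$ and $n_j\in N$, choose one for which the subset $\{n_1\cdots n_j\mid 0\le j\le k\}$ of $N$ is largest. Then $S_Na'S_N$ is a nonzero ideal of $S_N$ contained in $SaS$. It suffices to show that $dS_N\subseteq R_eS_N$ for every nonzero $d=sa_xt_1\cdots t_k$ with $x\in N$ and $s\in S_N$ homogeneous.

By shifting, there is $t_{k+1}\in S_{n_{k+1}}$, with $n_{k+1}\in N$, such that $0\ne dt_{k+1}\in S_e$. Then $a't_{k+1}\ne0$, so by maximality $n_1\cdots n_{k+1}=n_1\cdots n_j$ for some $j\le k$. Hence $sa_xt_1\cdots t_j\in R_e$, and $dS_N\subseteq R_eS_N$.
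\end{proof}

\begin{exa}\label{ex:free}
Let $L$ be the free non-unital algebra over a field on generators $t_n$, $n\in\Z$, graded by $\deg t_n=n$. It has no zero-divisors and all its homogeneous components are nonzero. Thus $S:=L\times L$ is non-degenerately $\Z$-graded, and it is not prime.

Assume that $S$ has a datum as in (d). Then $N$ is trivial. Since $I\ne\{0\}$, we have $I^nI\ne\{0\}$ for all $n\in\Z$, so $H=\Z$. Let $f$ be a nonzero coordinate of an element of $\tilde A$. As $\tilde A$ is $\Z$-invariant and lies in $S_0S_0$, we get $t_{-n}ft_n\in L_0L_0$ for all $n$. Every monomial occurring in an element of $L_0L_0$ has a non-empty proper initial segment of degree $0$. For large $n$, however, all non-empty proper initial segments of the monomials of $t_{-n}ft_n$ have negative degree. This contradiction shows that (d) fails.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
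Suppose that $S$ is not prime, and take $(H,R)$, $N$, $a$ and $b$ from Proposition~\ref{prop:finite}. Put $I:=R_e$, as in Section~\ref{Sec:Proof}, and let $\tilde A$ and $\tilde B$ be the ideals that Lemma~\ref{lem:prefix} provides for $a$ and $b$. This is a datum, and $\tilde AS_H\tilde B\subseteq S(aSb)S=\{0\}$. Thus (a) implies (c). The remaining claims follow from Proposition~\ref{prop:easy} and Example~\ref{ex:free}.
\end{proof}

\begin{rem}
In Example~\ref{ex:free}, the nonzero $\Z$-invariant ideals $L_0\times\{0\}$ and $\{0\}\times L_0$ of $S_0$ have zero product, although (e) fails. Hence \cite[Cor.~5.7]{LLOW} needs a hypothesis beyond non-degeneracy, such as $s$-unitality of $S_e$. That hypothesis holds for nearly epsilon-strong gradings, so the proof of Theorem~\ref{thm:main} in \cite{LLOW} is not affected.
\end{rem}

\end{document}
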